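# A parity proof of containment for unambiguous register automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mottet and Quaas proved that the containment of a register automaton in an unambiguous one is decidable in 2-EXPSPACE, and in EXPSPACE when the unambiguous automaton has a fixed number of registers. We give a short elementary proof with better bounds. A parity count shows that if containment fails, then it fails on a word in which each prefix shares at most $m+n$ data values with the remaining suffix. Here $m$ and $n$ are the numbers of registers of the two automata. On such words register automata behave as finite automata, and the subset construction finishes the proof. Replacing the subset construction by a standard counting argument shows that the problem is PSPACE-complete.

## 1. Introduction

Throughout, $\mathcal A$ is a nondeterministic register automaton with $m$ registers, and $\mathcal B$ is an unambiguous register automaton with $n$ registers. The *containment problem* asks whether $L(\mathcal A)\subseteq L(\mathcal B)$. Without unambiguity it is undecidable [8].

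### Previous results

- Mottet and Quaas [7] proved that the problem is in 2-EXPSPACE, and in EXPSPACE when $n$ is fixed. They shrink sets of states of $\mathcal B$ by collapsing register valuations that have the same types relative to the rest of the set.
- Barloy and Clemente [1] obtained 2-EXPTIME, and EXPTIME for fixed $m$ and $n$. They use two-dimensional recurrences and skew polynomials.
- Czerwiński, Mottet and Quaas [4] placed universality in EXPSPACE, and in PSPACE for a fixed number of registers.
- The best previous bounds are EXPTIME, and polynomial time for fixed $m$ and $n$. They come from the equivalence algorithm for weighted register automata of Bojańczyk, Fijalkow, Klin and Moerman [2], applied to the numbers of accepting runs of $\mathcal A$ and $\mathcal A\times\mathcal B$.

The last approach is also the simplest previous one that we know. It passes to a weighted automaton and forms the infinite-dimensional vector space spanned by its states. It then bounds the length of chains of subspaces that are invariant under permutations of the data. Yang, Bojańczyk and Klin [12] recently gave a simpler proof of such a chain bound in characteristic zero, by approximating the data domain with finite structures.

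The known lower bound is PSPACE-hardness [5].

### What is new

The main contribution is the proof of the following theorem, which implies both parts of the main theorem of [7].

**Theorem 1.** *The containment problem is in EXPSPACE. If $n$ is fixed and $m$ is arbitrary, it is in PSPACE.*

The whole proof is in Section 3. Its new ingredient is Lemma 1, which comes down to the fact that $2^{n+1}-1$ is odd. This lemma replaces the types and collapsing of [7], and the weighted automata, vector spaces and chain bounds of [2, 12]. The only outside result used is Savitch's theorem [9], that nondeterministic space $s\ge\log$ is contained in deterministic space $O(s^2)$.

Section 4 is a supplement that determines the exact complexity, a question raised in [7].

**Theorem 2.** *The containment problem is PSPACE-complete.*

We have not found this upper bound in the literature. The additional counting step is standard, and it could also be combined with the exponential bound on counterexample length that follows from [2].

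### Credit and scope

Renaming the data of a suffix to fresh values is already used in [7]. The family of swaps in Lemma 1 has the same shape as the "cogs" of [2]. There the swaps act on vectors, whereas here they act on the suffix of an extremal counterexample. The coding by reusable names in Lemma 2 is essentially that of Bollig, Habermehl, Leucker and Monmege [3] for their $k$-bounded words.

We treat exactly the model of [7]. The methods of [2] also cover ordered data and guessing, which we do not consider.

## 2. Definitions

We use register automata [6] as defined in [7]. Let $\Sigma$ be a finite alphabet, let $\mathbb D$ be an infinite set of *values*, and let $\bot\notin\mathbb D$. A *data word* is a finite word over $\Sigma\times\mathbb D$.

A *register automaton* has a finite set $R$ of registers and a finite set of locations. One location is initial and some are accepting. It has finitely many *edges* $(\ell,\sigma,\phi,\lambda,\ell')$, where $\ell,\ell'$ are locations, $\sigma\in\Sigma$, $\lambda\subseteq R$, and the *guard* $\phi$ is a Boolean combination of tests "$=r$" with $r\in R$.

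A *state* consists of a location and a content in $\mathbb D\cup\{\bot\}$ for each register. On input $(\sigma,d)$, the test "$=r$" is true if $r$ contains $d$. If the location is $\ell$ and $\phi$ is true, the automaton may take the edge above: it writes $d$ into the registers in $\lambda$ and moves to $\ell'$. In particular, registers only receive values that have been read.

A *run* is a sequence of states linked by such steps. It is *accepting* if it ends in an accepting location. A state *accepts* a word if there is an accepting run on that word from that state. The *initial state* has the initial location and $\bot$ in every register, and the words it accepts form the language of the automaton. The automaton is *unambiguous* if every word has at most one accepting run from the initial state.

Applying a permutation of $\mathbb D$ to a run gives a run, because guards only test equality. Hence:

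> **(R)** If a permutation $\pi$ of $\mathbb D$ fixes every value stored in a state $q$, then $q$ accepts $v$ if and only if $q$ accepts $\pi(v)$.

## 3. The proof

A *counterexample* is a word in $L(\mathcal A)\setminus L(\mathcal B)$. The *width* of a data word $w$ is the maximum, over all factorisations $w=uv$, of the number of values that occur in both $u$ and $v$.

### A counterexample of small width

**Lemma 1.** *If there is a counterexample, then there is one of width at most $m+n$.*

*Proof.* Among the shortest counterexamples, choose one, $w$, with the most distinct values. Suppose that $w=uv$, where $u$ and $v$ share more than $m+n$ values.

Fix an accepting run of $\mathcal A$ on $w$. Its state after $u$ stores at most $m$ values, so there are distinct shared values $a_0,\dots,a_n$ that it does not store. Choose distinct values $b_0,\dots,b_n$ that do not occur in $w$. For $S\subseteq\{0,\dots,n\}$, let $v_S$ be $v$ with every $a_i$, $i\in S$, replaced by $b_i$. We count the elements of
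$$X=\{S : uv_S\in L(\mathcal B)\}$$
in two ways.

*The size of $X$ is odd.* By (R), $\mathcal A$ accepts every $uv_S$. This word has $|S|$ more distinct values than $w$, because each $a_i$ still occurs in $u$. By the choice of $w$, every nonempty $S$ therefore belongs to $X$. The empty set does not, since $uv_\emptyset=w$. Thus $|X|=2^{n+1}-1$.

*The size of $X$ is even.* For each state $q$ that $\mathcal B$ can reach by reading $u$, let
$$X_q=\{S : q\text{ accepts }v_S\}.$$
The union of these sets is $X$, and they are disjoint because $\mathcal B$ is unambiguous. Each such $q$ stores at most $n$ values, all from $u$. So for some $i$ it stores neither $a_i$ nor $b_i$. Apply (R) to the transposition of $a_i$ and $b_i$: for $i\notin S$, we have $S\in X_q$ if and only if $S\cup\{i\}\in X_q$. Hence every $|X_q|$ is even, and so is $|X|$.

This contradiction proves the lemma. ∎

### Passing to finite automata

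A value that will never be read again is as good as $\bot$. A word of small width can therefore be read using a small set of reusable names.

Fix a set $P\subset\mathbb D$ of $m+n+1$ *names*, and define the finite alphabet
$$\Gamma=(\Sigma\times P)\ \cup\ \{\mathrm{free}(p):p\in P\}.$$
For a register automaton $\mathcal C$, let $\mathcal C'$ be the following finite automaton over $\Gamma$.

- Its states are the states of $\mathcal C$ whose register contents lie in $P\cup\{\bot\}$. The initial state and the accepting locations are unchanged.
- On $(\sigma,p)$ it moves as $\mathcal C$ does.
- On $\mathrm{free}(p)$ it keeps its location and replaces $p$ by $\bot$ in all registers.

**Lemma 2.** *$L(\mathcal A)\subseteq L(\mathcal B)$ if and only if $L(\mathcal A')\subseteq L(\mathcal B')$.*

*Proof.* Let $x\in\Gamma^*$, and let $(\sigma_1,p_1),\dots,(\sigma_t,p_t)$ be its letters from $\Sigma\times P$, in order. Say that $x$ *codes* the data word $w=(\sigma_1,d_1)\cdots(\sigma_t,d_t)$ if, for all $i<j$,
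$$d_i=d_j\iff p_i=p_j\text{ and no }\mathrm{free}(p_i)\text{ lies between these two letters of }x.\tag{1}$$

**(a) Every $x$ codes some data word.** The right side of (1) partitions $\{1,\dots,t\}$ into classes. Give each class its own value.

**(b) Every data word of width at most $m+n$ has a code.** Copy the word from left to right, replacing values by names. At the first occurrence of a value, give it a name $p$ that is not currently in use. Just after its last occurrence, write $\mathrm{free}(p)$ and release $p$. When a name is needed, those in use belong to values that occur both in the part already copied and in the rest. There are at most $m+n$ of them, so a name is available. Condition (1) holds by construction.

**(c) If $x$ codes $w$, then $\mathcal C'$ accepts $x$ if and only if $\mathcal C$ accepts $w$.** Take any path of edges $e_1,\dots,e_t$ from the initial location, labelled $\sigma_1,\dots,\sigma_t$. Perform its register updates in $\mathcal C$ on $w$ and in $\mathcal C'$ on $x$. Consider a test "$=r$" in $e_j$. If no earlier edge writes to $r$, the test is false in both automata. Otherwise let $e_i$ be the last earlier edge that does. In $\mathcal C$ the test evaluates to the left side of (1), and in $\mathcal C'$ to the right side. So the same paths give accepting runs in both automata.

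By (a) and (c), a word in $L(\mathcal A')\setminus L(\mathcal B')$ codes a counterexample. Conversely, if there is a counterexample, then by Lemma 1 and (b) some counterexample has a code. By (c), this code lies in $L(\mathcal A')\setminus L(\mathcal B')$. ∎

### Proof of Theorem 1

If $\mathcal B$ has $h$ locations, then $\mathcal B'$ has $s=h(m+n+2)^n$ states. A single state of $\mathcal A'$ or $\mathcal B'$ takes polynomially many bits, and transitions can be checked in polynomial time.

Guess a word over $\Gamma$ and a run of $\mathcal A'$ on it, letter by letter. Store only the current state of $\mathcal A'$ and the set of states that $\mathcal B'$ can be in. Report non-containment if the former is accepting and the latter contains no accepting state. This is correct by Lemma 2.

By Savitch's theorem, containment is decidable in space polynomial in $s$ and the input size. The number $s$ is at most exponential in the input size, and it is polynomial when $n$ is fixed. ∎

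## 4. Supplement: the exact complexity

To prove Theorem 2, we replace the subset construction by the run counting of Stearns and Hunt [10]. Tzeng [11] showed that run counts can be compared in polylogarithmic parallel time. We give a direct argument for the space bound that we need.

**The automaton $\mathcal B'$ is unambiguous.** Take two accepting runs on a word $x$, and let $x$ code $w$. By the proof of (c), their underlying paths of edges give accepting runs of $\mathcal B$ on $w$. These runs of $\mathcal B$ coincide.

At each point of $x$, the state of $\mathcal B$ determines that of $\mathcal B'$, as follows. The locations agree, and a register holding $\bot$ in $\mathcal B$ holds $\bot$ in $\mathcal B'$. Suppose a register holds $d$ in $\mathcal B$, and let $i$ be least with $d_i=d$. By (1), in $\mathcal B'$ it holds $\bot$ if $\mathrm{free}(p_i)$ has been read since the letter $(\sigma_i,p_i)$, and it holds $p_i$ otherwise. So the two runs of $\mathcal B'$ coincide too.

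**Counting.** Let $z_t$ be the number of pairs $(x,\rho)$ such that $x\in\Gamma^t\setminus L(\mathcal B')$ and $\rho$ is an accepting run of $\mathcal A'$ on $x$. By Lemma 2, containment holds if and only if $z_t=0$ for all $t$.

Since $\mathcal B'$ is unambiguous, $z_t$ is the number of accepting runs of $\mathcal A'$ minus the number of accepting runs of the product $\mathcal A'\times\mathcal B'$, both summed over $\Gamma^t$. Let $N$ be the total number of states of these two automata; it is at most exponential in the input size. Let $M$ be the $N\times N$ matrix whose $(q,q')$ entry counts the letters that lead from $q$ to $q'$ in their disjoint union. Then
$$z_t=\alpha M^t\beta.$$
Here $\alpha$ is $1$ at the initial state of $\mathcal A'$, $-1$ at that of the product, and $0$ elsewhere, and $\beta$ is the indicator vector of the accepting states. By the Cayley–Hamilton theorem, it suffices to check that $z_t=0$ for $t<N$.

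**Polynomial space.** Put $K=|\Gamma|N^2$. For $t<N$ we have
$$0\le z_t\le(|\Gamma|N)^t<2^K.$$
Thus $z_t=0$ if and only if each of the first $K$ primes divides $z_t$. By Chebyshev's bound, the $K$-th prime is $O(K\log K)$. These primes therefore have polynomially many bits and can be enumerated in polynomial space.

For each such prime and each $t<N$, compute $z_t$ modulo the prime, obtaining the entries of $M^t$ on demand from
$$M^t[q,q']=\sum_{q''}M^{\lfloor t/2\rfloor}[q,q'']\cdot M^{\lceil t/2\rceil}[q'',q']\qquad(t\ge2).$$
The recursion has depth $O(\log N)$, and each level stores a constant number of states, exponents and residues. Entries of $M^0$ and $M$ are computed directly from the input. The total space is polynomial.

**Hardness.** Emptiness of register automata is PSPACE-hard [5], and it is the special case $L(\mathcal B)=\emptyset$. This proves Theorem 2. ∎

It follows that universality and equivalence of unambiguous register automata are in PSPACE. If $m$ and $n$ are both fixed, then $N$ is polynomial, and computing $z_0,\dots,z_{N-1}$ directly recovers the polynomial time bound of [2] for this model.

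## 5. Two remarks

**The width $m+n$ is optimal.** Let $\Sigma$ have one letter. With $m$ registers, $\mathcal A$ can accept exactly the words $yzyz'$ such that $|y|=m$, $|z|=|z'|=n$, and the values of $y$ are distinct and absent from $z$. With $n$ registers, a deterministic $\mathcal B$ can store $z$ and reject such a word exactly when the values of $z$ are distinct and $z'=z$. The counterexamples are then the words $yzyz$ in which $yz$ has $m+n$ distinct values. All of them have width $m+n$.

**The proof extends to bounded ambiguity**, another case raised in [7]. Suppose that $\mathcal B$ has at most $k$ accepting runs on each word. In Lemma 1, use $kn+1$ pairs $(a_i,b_i)$. As before, $|X|$ is odd. Each $S$ now lies in at most $k$ of the finitely many sets $X_q$. Inclusion–exclusion therefore writes $|X|$ as a signed sum of the sizes of intersections of between $1$ and $k$ of these sets. The states in one intersection together store at most $kn$ values, so they all miss a common pair $a_i,b_i$. Each intersection thus has even size, and $|X|$ is even.

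So Lemma 1 holds with width $m+kn$. The rest of Section 3 uses unambiguity only through that lemma. Taking $m+kn+1$ names proves Theorem 1 for every fixed $k$.
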